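\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finite-Time Scaling of Anomalous Transport in Intermittent Maps:\\
From Fractal Steps to Mittag-Leffler Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the irregular generalized diffusion coefficient of an
intermittent map builds up in time, by deriving the mean squared
displacement in every joint limit of long times and converging control
parameters. In the subdiffusive phase each step of the coefficient is
rounded into a universal profile, whose central part is given by a
Mittag-Leffler function. At the transition to normal diffusion we obtain an
explicit crossover law, which can contain a second time scale. We also
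derive the fine structure of the probability density. Its minima, cell
averages and maxima follow three different Wright functions, and its lower
envelope, previously identified as Gaussian, is not Gaussian. All results
are proved for the map itself and require no Markov partition.
\end{abstract}

\maketitle

An ensemble of particles is called {\it subdiffusive} if its mean squared
displacement (MSD) grows with time $n$ like $Kn^\gamma$ with $\gamma<1$
\cite{Met00}. The simplest deterministic examples are chains of intermittent
maps \cite{Pom80}, in which marginal fixed points act as traps. Continuous
time random walk (CTRW) theory predicts for them both the exponent and the
coarse shape of the probability density function (PDF) \cite{Gei84,Zum93}.
The generalized diffusion coefficient (GDC) $K$ is much more delicate.
Korabel {\it et al.} \cite{Kor05,Kor07} found numerically that it is a
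fractal function of control parameters, as is the diffusion coefficient of
piecewise linear maps \cite{Kla95}. They observed steps that sharpen as $n$
grows, attributed them to the critical orbit falling onto a fixed point, and
conjectured infinitely many discontinuities. They also reported extremely
slow convergence near the transition to normal diffusion, and a PDF
oscillating between a stretched exponential and a Gaussian.

A rigorous theory exists for several neighboring problems. The diffusion
coefficient is continuous for uniformly expanding maps \cite{Kel08} and
differentiable for a family of Markov intermittent maps in the normal regime
\cite{Sel22}. Stationary averages have an explicit one-sided derivative at
the point where the invariant measure becomes infinite \cite{Ari26}. For a
{\em fixed} map with an infinite invariant measure \cite{Zwe00}, the decay
of densities on a single cell is known \cite{Tha00,Gou11,Mel12}, and so are
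limit laws for sums with zero mean \cite{Tho14}. In these works, however,
time is sent to infinity before any parameter is varied. For the GDC the two
limits do not commute, and such results cannot describe a step at finite
time, nor the passage through the transition. To our knowledge the envelopes
of the PDF on the real line have not been derived either.

In this Letter we solve these three problems for the model of
Ref.~\cite{Kor05},
\begin{equation}
\label{map}
x_{n+1}=M(x_n),\qquad M(x)=x+a\sgn(x)|x|^z\quad(|x|<\tfrac12),\qquad
M(x+1)=M(x)+1,
\end{equation}
with $x_0$ uniform on $(0,1)$. We assume $z>1$ and
$H:=M(\frac12-)=\frac12+2^{-z}a>1$, since for $H\le1$ no particle leaves the
unit interval. We put $\gamma=1/(z-1)$ and, for $z>2$, define the
finite-time GDC by $K_n=\langle x_n^2\rangle/n^\gamma$.

Write $x=m+y$ with an integer cell index $m$ and $y\in I=(-\frac12,\frac12)$,
and let $T$ be the map induced on $y$. Let $g$ be the inverse of the branch
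of $T$ through the origin, $b_j=g^j(\frac12)$ and $I_j=(b_{j+1},b_j)$ for
$j\ge0$. A particle at $y\in\pm I_j$ first leaves its cell at time
$\tau(y)=j+1$. It then jumps by $V(y)$ cells and lands at the reduced
position $F(y)$. The operator $Af=g'\cdot f\circ g$ propagates the density
of particles that do not jump. We show below that $F$ has a unique invariant
probability density $h$ of bounded variation, the density of injection
points. It defines
\begin{equation}
\label{defs}
h_0=h(0+)>0,\qquad \rho=\sum_{j\ge0}A^jh,\qquad
\sigma^2=\int V^2h+2\sum_{l\ge1}\int V\,(V\circ F^l)\,h>0 .
\end{equation}
Integrals without limits are over $I$. The function $\rho$ is the invariant
density of $T$, which is not normalizable for $z\ge2$.

The critical orbit is $c_0=\frac12-$, $c_{i+1}=T(c_i)$. Since $|c_{i+1}|$ is
the distance of $|c_i|+a|c_i|^z$ from the integers, each $|c_i|$ is well
defined and continuous in $(a,z)$. We call $(a_0,z_0)$ a {\em resonance} if
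$c_N=0$ for some $N$, which we take minimal. Integer heights $H$ give $N=1$.
The {\em strength} of the resonance and the {\em detuning} of nearby
parameters are
\begin{equation}
\label{r}
r=\left.\frac{\rho(\frac12-)}{h_0\prod_{i=0}^{N-1}M'(c_i)}\right|_{(a_0,z_0)},
\qquad \eps=c_N(a,z).
\end{equation}
We will see that $0<r<1$ and $\partial\eps/\partial a>0$. If $(a_0,z_0)$ is
not a resonance we set $r=\eps=0$. The detuning defines a time scale and a
scaling variable,
\begin{equation}
\label{u}
n_\eps=\frac\gamma a\,|\eps|^{-1/\gamma},\qquad
u=\eps\left(\frac{an}\gamma\right)^{\gamma}=\sgn(\eps)\,(n/n_\eps)^\gamma .
\end{equation}

Our main result is the following. {\em Let $n\to\infty$ and
$(a,z)\to(a_0,z_0)$ in any manner, where the limit point satisfies $z_0>1$
and $H>1$. If $z_0>2$, then}
\begin{equation}
\label{main1}
K_n(a,z)=K\,\Phi(u)+o(1),\qquad
K=\frac{\sigma^2}{2h_0}\,\frac{a^\gamma\sin\pi\gamma}{\pi\gamma^{1+\gamma}},
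\qquad \Phi(u)=\frac{\pi\gamma}{\sin\pi\gamma}\,\cU_u(1),
\end{equation}
{\em where $K$ and the function $\Phi$ are those of the limit point, and
$\cU_u$ is the continuous nondecreasing solution with $\cU_u(0)=0$ of}
\begin{equation}
\label{volt}
\int_0^tw_u(t-t')\,d\cU_u(t')=1\quad\text{for a.e. }t>0,\qquad
w_u(t)=t^{-\gamma}+r\sgn(u)\min(t^{-\gamma},|u|).
\end{equation}
{\em The function $\Phi$ decreases continuously from $1/(1-r)$ at
$u=-\infty$ to $1/(1+r)$ at $u=\infty$, with $\Phi(0)=1$. In terms of the
Mittag-Leffler function $E_\gamma(x)=\sum_{l\ge0}x^l/\Gamma(1+l\gamma)$,}
\begin{equation}
\label{ML}
\Phi(u)=\frac{\pi\gamma}{\sin\pi\gamma}\;
\frac{1-E_\gamma\big(-ru/\Gamma(1-\gamma)\big)}{ru}\qquad\text{for }|u|\le1 .
\end{equation}
{\em If $z_0=2$, then}
\begin{equation}
\label{main2}
\langle x_n^2\rangle\sim\frac{a_0\sigma^2}{2h_0}\;
\frac{n}{\Lambda(n)+r\sgn(\eps)\,[\Lambda(n)-\Lambda(n_\eps)]_+},\qquad
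\Lambda(n)=\int_1^n\frac{dt}{t^\gamma}=\frac{n^{1-\gamma}-1}{1-\gamma},
\end{equation}
{\em where $\sigma^2$ and $h_0$ belong to the limit point and $\gamma$ to
the running value of $z$. If $z_0<2$, then $\langle x_n^2\rangle/n$ tends to
the value of $\sigma^2/\int\tau h$ at the limit point.} Here $\sim$ means
that the ratio tends to one, and $[x]_+=\max(x,0)$.

Let us first discuss the dependence on $a$ for fixed $z>2$. The constant $K$
has the CTRW form of Ref.~\cite{Kor05}, with the phenomenological factor
$pl_i^2$ replaced by $\sigma^2/2h_0$. The new information lies in $\Phi$,
which depends on the map only through $\gamma$ and $r$. Near any resonance
the curves $K_n(a)$ for different $n$ collapse onto $K\Phi(u)$. They
asymptotically cross at the harmonic mean of the two plateaus $K/(1\pm r)$,
and they never overshoot these plateaus. Thus the graphs of $K_n$ converge
to the graph of $K$ with its steps filled in by vertical segments. We will
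also see that $r\,\partial\eps/\partial a$ stays between two positive
constants, independently of $N$. A step of relative height $r$ therefore has
a width of order $rn^{-\gamma}$, so that small and large steps are
comparably steep. For the steps at $z=3$ and $a_0=12,20,28,\dots$ observed
in Refs.~\cite{Kor05,Kor07}, Eq.~(\ref{ML}) becomes
\begin{equation}
\Phi(u)=\frac{\pi}{2ru}\left[1-e^{r^2u^2/\pi}\,
\mathrm{erfc}\!\left(\frac{ru}{\sqrt\pi}\right)\right],\qquad
u=\frac{a-a_0}{8}\sqrt{2an},\quad |u|\le1 .
\end{equation}

Next we consider the transition at $z=2$. Off resonance, Eq.~(\ref{main2})
says that $\langle x_n^2\rangle\ln n/n$ is proportional to $v/(e^v-1)$ with
$v=(1-\gamma)\ln n$. Logarithmic corrections and the time scale
$e^{1/|1-\gamma|}$ were found within CTRW theory in
Refs.~\cite{Kor05,Kor07}. Equation~(\ref{main2}) proves the whole crossover
for the map and supplies its amplitude. At a resonance the second time scale
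$n_\eps$ enters, which that theory does not contain. For example, for $z=2$
and $a=a_0\pm n^{-\theta}$ with $0<\theta<1$, the denominator in
Eq.~(\ref{main2}) is asymptotic to $[1\pm r(1-\theta)]\ln n$. At the
transition a step is thus spread over all distances between $1/n$ and order
one.

To prove these statements we control the jump map uniformly in the
parameters, reduce the MSD to a scalar renewal function, and determine $h$
near the fixed point. The constants $C$, and those implied by $O$,
$\lesssim$ and the two-sided bound $\asymp$, are uniform on compact subsets
of the region $z>1$, $H>1$.

We start with the laminar motion. From $b_j=b_{j+1}+ab_{j+1}^z$, the
differences $b_{j+1}^{1-z}-b_j^{1-z}$ are $\asymp1$ and equal
$a/\gamma+O(b_j^{z-1})$. Hence
\begin{equation}
\label{b}
b_j=(\gamma/aj)^\gamma\,[1+O(\ln j/j)]\quad(j\ge2),\qquad
|I_j|\asymp(j+1)^{-1-\gamma}.
\end{equation}
Since $g^j$ is concave for $y>0$, on $I_0$ we have
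$(g^j)'\le|I_{j+1}|/|I_1|\lesssim(j+1)^{-1-\gamma}$. Consequently
$|(g^j)''|/(g^j)'=\sum_{i=1}^j(g^i)'\,(M''/M')\circ g^i\lesssim\sum_ii^{-2}$
is bounded on $I_0$. Furthermore, $H>1$ implies $2b_1+(2b_1)^z<1$, and
Bernoulli's inequality then gives $2b_1<z/(z+1)$. It follows that
$M'(b_1)=1+z(1-2b_1)/2b_1>2$, so $\vartheta:=2/M'(b_1)<1$.

Let $L$ be the Frobenius-Perron operator of $F$, acting on functions of
bounded variation with norm $\|f\|=\Var_If+\int|f|$. As in operator renewal
theory \cite{Sar02,Gou11,Mel12}, we keep track of time and displacement by
\begin{equation}
R(\zeta,k)f=L(\zeta^\tau e^{ikV}f)=\sum_{j\ge0}\zeta^{j+1}B_kA^jf,\qquad
B_kf(y)=\sum_{m\ne0,\ |m+y|<H}e^{ikm}\,\frac f{M'}\big(M^{-1}(m+y)\big),
\end{equation}
where $|\zeta|\le1$, $|k|\le\pi$, and $M^{-1}$ inverts $M|_I$. The only
discontinuities that $B_k$ creates inside $I$ come from the end points
$\pm H$. Thus $\Var B_kf$ is at most the variation of $f/M'$ on $\pm I_0$
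plus its moduli at $\pm\frac12$. We bound each of these two moduli by the
variation plus the mean modulus on the adjacent interval $\pm I_0$. Together
with the distortion bound this gives
\begin{equation}
\Var B_kA^jf\le\min\{\vartheta,C(j+1)^{-1-\gamma}\}\Var_{\pm I_j}f
+C\int_{\pm I_j}|f| .
\end{equation}
Therefore $R$, which does not increase the $L^1$ norm, obeys an inequality
of Lasota-Yorke type \cite{Las73},
\begin{equation}
\label{LY}
\Var Rf\le\vartheta\Var f+C\int|f|,\qquad\text{and}\qquad
\|B_kA^j\|\lesssim(j+1)^{-1-\gamma}.
\end{equation}
As $V$ is bounded, the second estimate also holds for derivatives with
respect to $k$. By the theorem of Ionescu Tulcea and Marinescu \cite{ITM50},
the first one implies that $L$ is the sum of a diagonalizable finite-rank
part with eigenvalues of modulus one and a complementary part with spectral
radius below one. Averaging $L^l1$ over $l$ yields an invariant density $h$
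with $\|h\|\le C$.

We need three further properties. Firstly, $h$ is unique and $h\asymp1$.
Given an interval $J_0\subset I$, let $J_{i+1}$ be the longest of the pieces
into which the half-integers cut $M(J_i)$, shifted back to $I$. Put
$\ell_i=|M(J_i)|\le2H$. If there is no cut, then
$\ell_{i+1}\ge\ell_i+2a(\ell_i/2)^z$. If there is a cut and $J_{i+1}$
contains neither $I_0$ nor $-I_0$, then the cut is unique and $J_{i+1}$ lies
in one of these two intervals, so $\ell_{i+1}\ge\ell_i/\vartheta$. Hence
$J_i$ contains $I_0$ or $-I_0$ after a number of steps bounded in terms of
$|J_0|$. Two more iterations of $T$ cover $I$ up to finitely many points,
because $H>1$. Now $\|h\|\le C$ and $\int h=1$ imply that $h\ge\frac12$ on
an interval $J_0$ of length $\gtrsim1$. The function $\rho\ge h$ satisfies
$B_0\rho=h$ and $A\rho=\rho-h$, so it is invariant under the
Frobenius-Perron operator $A+B_0$ of $T$. Since $M'\le C$, the covering
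property gives $\rho\gtrsim1$, and then $h=B_0\rho\gtrsim1$. This applies to
every invariant density of bounded variation. If there were two, the
positive and negative parts of their difference would be invariant with
disjoint supports, a contradiction. In particular $h$ is even.

Secondly, there are no hidden periodicities. Suppose that $\chi$ has bounded
variation, and that on each branch of $F$ the functions $\chi\circ F$ and
$\chi$ differ by an additive constant or by a constant phase factor. Every
$I_j$ contains a branch with image $(-\frac12,\eta)$, where
$\eta=\min(H-1,\frac12)>0$. Hence
$\Var_{(-1/2,\eta)}\chi\le\Var_{I_j}\chi\to0$. The same holds on
$(-\eta,\frac12)$, so $\chi$ is constant.

Now let $R(\zeta,k)f=\nu f$ with $|\nu|=1$ and $f\ne0$. Then
$|f|\le L(|\zeta|^\tau|f|)$, and integration shows that $|\zeta|=1$ and
$|f|\propto h$. Equality in the triangle inequality gives
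$\nu\,\chi\circ F=\zeta^\tau e^{ikV}\chi$ for $\chi=f/h$, so $\chi$ is
constant. The branches $(\tau,V)=(1,1)$ and $(2,1)$ then force $\zeta=1$ and
$\nu=e^{ik}$. Thus $R$ has the eigenvalue $1$ only at $(\zeta,k)=(1,0)$, and
$L^l$ converges exponentially to the projection $\Pi f=h\int f$. We put
$S=\sum_{l\ge0}(L^l-\Pi)$. With $\chi=SL(Vh)/h$, Gordin's decomposition
\cite{Gor69} reads
\begin{equation}
\label{sig}
\sigma^2=\int V^2h+2\int V\,SL(Vh)=\int(V+\chi-\chi\circ F)^2h .
\end{equation}
If this vanished, $\chi$ would be constant and $V$ would be zero. So
$\sigma^2>0$.

Thirdly, these properties hold uniformly, as in Ref.~\cite{Kel99}. Consider
a convergent sequence of $(a,z,\zeta,k)$ with operators $R^{(i)}$. They
converge strongly on $L^1$. Indeed, they are contractions, each term
$B_kA^jf$ converges boundedly almost everywhere for smooth $f$, and
Eq.~(\ref{LY}) controls the tail in $j$. Suppose that $\|f_i\|=1$ and
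$\|(1-R^{(i)})f_i\|\to0$. Then Eq.~(\ref{LY}) keeps $\int|f_i|$ away from
zero. By Helly's theorem a subsequence converges in $L^1$ to a nonzero fixed
point of the limit operator. This requires $(\zeta,k)\to(1,0)$ and
$\int f_i\not\to0$. It follows that $\|S\|\le C$. It also follows that
$G=(1-R)^{-1}$, which exists for $|\zeta|<1$ by Eq.~(\ref{LY}), is uniformly
bounded outside any neighborhood of $(\zeta,k)=(1,0)$. Finally, $h$ and
$SL(Vh)$ are continuous in $(a,z)$ as elements of $L^1$, since their limit
points solve the limiting equations, whose solutions are unique. Hence
$\sigma^2$ is continuous.

We can now compare the map with a renewal process. Its waiting time
probabilities and their tails are
\begin{equation}
\phi_j=\int_{\tau=j}h\asymp j^{-1-\gamma},\qquad
W_j=\sum_{i>j}\phi_i=2\int_0^{b_j}h\asymp(j+1)^{-\gamma}.
\end{equation}
Put $\phi(\zeta)=\sum_j\phi_j\zeta^j$, $s=|1-\zeta|$ and
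$\omega=\sum_{j\ge1}j^{-1-\gamma}\min(1,js)$. The estimates that carry us
through $z=2$ are
\begin{equation}
\label{low}
\mathrm{Re}\,(1-\phi)\gtrsim s^\gamma,\qquad |1-\phi|\gtrsim\omega .
\end{equation}
For the first, take $l=\lceil4/s\rceil$. Then
$\sum_{j=1}^l(1-\mathrm{Re}\,\zeta^j)\ge l-2/s\ge l/2$, while
$\phi_j\gtrsim l^{-1-\gamma}$ for $j\le l$. For the second, take
$l=\lceil1/2s\rceil$ and use $1-\phi=(1-\zeta)\sum_jW_j\zeta^j$. We have
$\mathrm{Re}\,\zeta^j\ge\frac12$ for $j<l$. Summing the remaining terms by
parts gives $|1-\phi|\ge\frac s2\sum_{j<l}W_j-2W_l$. Hence
$\omega\lesssim s\sum_{j<l}W_j+s^\gamma\lesssim|1-\phi|+s^\gamma
\lesssim|1-\phi|$.

By Eq.~(\ref{LY}), $\Delta=L-R(\zeta,k)$ has norm $O(\omega+|k|)$, so
$Z=(1+S\Delta)^{-1}$ exists near $(\zeta,k)=(1,0)$. The function $\psi=Gf$
solves $(1-L)\psi=f-\Delta\psi$. Applying $S$ gives
$\psi=Z(Sf+h\int\psi)$, and integrating gives $\int\Delta\psi=\int f$.
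Therefore
\begin{equation}
\label{G}
Gf=ZSf+\frac{Zh}{d}\left(\int f-\int\Delta ZSf\right),\qquad
d=\int\Delta Zh .
\end{equation}
Let $R_lf=L(\zeta^\tau V^lf)=L(V^lf)+O(\omega)\|f\|$. We insert
$\Delta=L-R_0-ikR_1+\frac12k^2R_2+O(|k|^3)$ into
$d=\int\Delta h-\int\Delta S\Delta h+O(\|\Delta\|^3)$. Since $V$ is odd,
$\int R_1h=0$, and Eq.~(\ref{sig}) yields
\begin{equation}
\label{d}
d=1-\phi(\zeta)+\tfrac12\sigma^2k^2+O(\omega^2+\omega|k|+|k|^3).
\end{equation}
At $k=0$, Eqs.~(\ref{low})--(\ref{d}) give $G=\Pi/(1-\phi)+O(1)$. At $k=0$
the operators in Eq.~(\ref{G}) also preserve parity, so $G=ZS=S+O(\omega)$
on odd functions. Both estimates extend to all $|\zeta|<1$, because $G$ is
bounded away from $\zeta=1$.

Let $X_n$ be the sum of the jumps made up to time $n$, so that
$|x_n-X_n|\le2$. In $X_n^2$, a product of two jumps contributes from the
time of the later one onwards. Summing over all pairs we obtain the
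Taylor-Green-Kubo formula in the form
\begin{equation}
\label{TGK}
\sum_n\langle X_n^2\rangle\zeta^n
=\frac1{1-\zeta}\int(R_2+2R_1GR_1)\,G1
=\frac1{1-\zeta}\left[\frac{\sigma^2}{1-\phi(\zeta)}+O(1)\right].
\end{equation}
The last step uses that $G1$ is even and $R_1G1$ is odd. Define the renewal
function $U_n$ by $\sum_nU_n\zeta^n=1/[(1-\zeta)(1-\phi)]$. It is
nondecreasing and satisfies $\sum_{j\le n}W_jU_{n-j}=n+1$. With
$\bar\tau_n=\sum_{j\le n}W_j$ this implies
\begin{equation}
\label{sand}
\frac{n+1}{\bar\tau_n}\le U_n\le\frac{n+l+1}{\bar\tau_l}\qquad
\text{for all }l\ge0 .
\end{equation}
In particular $U_n$ grows at least like a power of $n$. Cauchy's formula on
the circle $|\zeta|=1-1/n$ turns Eq.~(\ref{TGK}) into
\begin{equation}
\label{ren}
\langle X_n^2\rangle=\sigma^2U_n+O(\ln n),\qquad\text{hence}\qquad
\langle x_n^2\rangle\sim\sigma^2U_n ,
\end{equation}
{\em uniformly} in the parameters, across all resonances and across $z=2$.

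It remains to find $W_j$, that is, the shape of $h$ near the origin. We
split $h$ into a regular part and steps along the critical orbit, a device
familiar from expanding maps \cite{Bal07}. Differentiating $h=Lh$ branch by
branch gives an equation between measures on $I$,
\begin{equation}
dh=\mathcal F\,dh+\beta\,dy-\alpha_1(\delta_{c_1}-\delta_{-c_1}),\qquad
\alpha_i=\frac{\rho(\frac12-)}{\prod_{l<i}M'(c_l)} .
\end{equation}
Here $\mathcal F$ restricts a measure to the open branches of $F$, weights
it by $1/F'$ and transports it by $F$. The density $\beta$ collects the
second derivatives of the inverse branches, so $|\beta|\le Ch$. The last
term comes from the end points $\pm H$ and is absent if $|c_1|=\frac12$.
Since $F'>2$, the operator $\mathcal F^l$ has norm at most $2^{-l}$, and it
maps $\beta$ to a density bounded by $2^{-l}Ch$. Summing the geometric
series and integrating, we find
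\begin{equation}
\label{salt}
h(y)=h_{\rm reg}(y)+{\sum_i}'\alpha_i\sgn(c_i)\,1_{|y|<|c_i|},\qquad
|h_{\rm reg}'|\le C .
\end{equation}
The sum runs over the jump times $i\ge1$ of the critical orbit, and it stops
when the orbit reaches $0$ or $\pm\frac12$. Each coefficient in it is less
than half the preceding one.

Let $(a,z)\to(a_0,z_0)$. If the limit point is not a resonance, its critical
orbit visits $|y|\ge b_1$ infinitely often, so $\prod_lM'(c_l)$ diverges. By
continuity of the $|c_i|$, the terms with large $i$ then have an arbitrarily
small sum near that point. The steps of the other terms stay away from the
origin.

At a resonance, $c_1,\dots,c_{N-1}$ differ from $0$ and from all $\pm b_j$,
since a return to $\pm\frac12$ would make $|c_i|$ periodic. These points and
$\eps$ are therefore smooth in $(a,z)$. The terms with $i>N$ sum to at most
$2\alpha_N/F'(\eps)$, which tends to zero. So the only appreciable step that
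approaches the origin is the one with $i=N$, and none approaches any given
$b_j$. Where there are no appreciable steps, Eq.~(\ref{salt}) upgrades the
$L^1$ convergence of $h$ to locally uniform convergence. In particular
$\rho(\frac12-)=\sum_j(g^j)'(\frac12)\,h(b_j-)$ converges, and
$\alpha_N\to rh_0$. In both cases we arrive at
\begin{equation}
\label{prof}
h(y)=h_0\left[1+r\sgn(\eps)\,1_{|y|<|\eps|}\right]+o(1),\qquad
W_j=2h_0\left[b_j+r\sgn(\eps)\min(b_j,|\eps|)\right]+o(b_j),
\end{equation}
as $y\to0$ or $j\to\infty$ jointly with $(a,z)\to(a_0,z_0)$.

To see how $\eps$ moves, let a dot denote $\partial/\partial a$. Then
$\dot c_{i+1}=M'(c_i)\dot c_i+\sgn(c_i)|c_i|^z$, where
$|c_i|^z\le[M'(c_i)-1]/2az$. In each step $\dot c_i-1/2az$ is thus
multiplied by at least $M'(c_i)$, and $\dot c_i+1/2az$ by at most $M'(c_i)$.
As $\dot c_1=2^{-z}>1/2az$, we get $\dot\eps\asymp\prod_{i<N}M'(c_i)$, that
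is, $r\dot\eps\asymp1$. In particular negative detunings occur, and
Eq.~(\ref{prof}) together with $h\gtrsim1$ shows that $r<1$.

We now take the limit for $z_0>2$. Passing to subsequences, we may assume
that $u$ converges in $[-\infty,\infty]$. By Eqs.~(\ref{b}) and
(\ref{prof}), $W_{\lfloor nt\rfloor}/2h_0b_n\to w_u(t)$. This ratio is
$O(t^{-\gamma})$ with $\gamma$ bounded away from one. Dominated convergence
gives $1-\phi(e^{-\lambda/n})\sim2h_0b_n\lambda\hat w_u(\lambda)$ for
$\lambda>0$, where $\hat w_u$ is the Laplace transform of $w_u$. Hence the
Laplace-Stieltjes transform of $t\mapsto2h_0b_nU_{\lfloor nt\rfloor}$ tends
to $1/\lambda\hat w_u(\lambda)$.

By the continuity theorem \cite{Fel71}, this limit is the transform of a
nondecreasing function $\cU_u$, and the functions converge wherever $\cU_u$
is continuous. Inverting the transform gives Eq.~(\ref{volt}), which admits
no jumps of $\cU_u$ because $w_u(0+)=\infty$. So
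$2h_0b_nU_n\to\cU_u(1)$. The same theorem shows that $\cU_u(1)$ is
continuous in $u\in[-\infty,\infty]$. With Eq.~(\ref{ren}) this proves
Eq.~(\ref{main1}).

For $u=0$ and $u=\pm\infty$ the kernel is a pure power, so
$\cU_0(t)=t^\gamma/[\Gamma(1-\gamma)\Gamma(1+\gamma)]$ and
$\cU_{\pm\infty}=\cU_0/(1\pm r)$. Equation~(\ref{volt}) also implies the
convolution identity
\begin{equation}
\cU_u-\cU_{u'}=d\cU_u*d\cU_{u'}*(w_{u'}-w_u).
\end{equation}
Since $w_u$ increases with $u$, $\Phi$ decreases. For $|u|\le1$ and $t\le1$
we have $w_u-w_0=ru$, so $\cU_u=\cU_0-ru\,d\cU_0*\cU_u$ on $[0,1]$.
Iteration gives
$\cU_u(1)=\sum_{l\ge1}(-ru)^{l-1}/[\Gamma(1-\gamma)^l\Gamma(1+l\gamma)]$,
which is Eq.~(\ref{ML}).

For $z_0\le2$ we use that
\begin{equation}
\label{slow}
n^{1-\gamma}/\Lambda(n)=\left(\int_{1/n}^1t^{-\gamma}dt\right)^{-1}\to0
\end{equation}
in the joint limit. As $\bar\tau_n\asymp\Lambda(n)$, this gives
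$\bar\tau_{\lfloor\delta n\rfloor}\sim\bar\tau_n$ for each $\delta>0$, and
Eq.~(\ref{sand}) yields $U_n\sim n/\bar\tau_n$. If $z_0<2$, then
$\bar\tau_n\to\int\tau h$ by dominated convergence. If $z_0=2$, then
$\Lambda(n)\to\infty$, and Eqs.~(\ref{b}) and (\ref{prof}) give
\begin{equation}
\bar\tau_n=\frac{2h_0}{a_0}\left[\Lambda(n)
+r\sgn(\eps)\int_1^n\min(t^{-\gamma},n_\eps^{-\gamma})\,dt\right]
+o(\Lambda(n)).
\end{equation}
The part of the integral with $t>n_\eps$ equals
$[\Lambda(n)-\Lambda(n_\eps)]_+$. The rest is at most
$\min(n,n_\eps)^{1-\gamma}$, which is $o(\Lambda(n))$ by Eq.~(\ref{slow}).
Since $r<1$, Eq.~(\ref{main2}) follows, and the proof is complete.

The same operators determine the PDF $P(x,n)$ without any coarse graining.
We fix the parameters with $z>2$. As in Ref.~\cite{Kor05} we put
$D=K\Gamma(1+\gamma)/2$ and $\xi=|m|/(\sqrt D\,n^{\gamma/2})$. We need the
Wright functions and their Laplace transforms \cite{Gor99},
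\begin{equation}
\label{wright}
\Psi_\mu(\xi)=\sum_{l\ge0}\frac{(-\xi)^l}{l!\,\Gamma(\mu-l\gamma/2)},\qquad
\int_0^\infty e^{-\lambda t}\,t^{\mu-1}\Psi_\mu(\xi t^{-\gamma/2})\,dt
=\lambda^{-\mu}e^{-\xi\lambda^{\gamma/2}} .
\end{equation}
{\em As $n\to\infty$, uniformly for bounded $\xi$ and almost all $y\in I$,}
\begin{equation}
\label{pdf}
P(m+y,n)\sim\sum_{j=0}^{n-1}A^jh(y)\,Q_{n-j}(m),\qquad
Q_n(m)=\frac{\sqrt D}{\sigma^2}\,n^{\gamma/2-1}\,\Psi_{\gamma/2}(\xi).
\end{equation}
{\em For $y$ away from the origin this reduces to $P\sim\rho(y)Q_n(m)$. The
essential infimum, the mean and the essential supremum of $P$ over cell $m$
obey}
\begin{equation}
\label{env}
P_{\min}\sim\frac{\sqrt D\,\inf\rho}{\sigma^2}\,
\frac{\Psi_{\gamma/2}(\xi)}{n^{1-\gamma/2}},\qquad
\bar P\sim\frac{\Psi_{1-\gamma/2}(\xi)}{2\sqrt D\,n^{\gamma/2}},\qquad
P_{\max}\sim\frac{\sqrt D\,h_0}{\sigma^2}\,n^{\gamma/2}\,
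\Psi_{1+\gamma/2}(\xi).
\end{equation}

The middle formula is the solution of the time-fractional diffusion equation
used in Ref.~\cite{Kor05}. Its profile $\Psi_{1-\gamma/2}$ is the
M-function, which is positive and whose logarithm is asymptotic to a
negative multiple of $\xi^{2/(2-\gamma)}$ \cite{Gor99}. The two envelopes
have other shapes and other powers of $n$, and their ratio grows linearly in
time. Termwise differentiation of Eq.~(\ref{wright}), together with the
decay of $\Psi_\mu$ at infinity, shows that
\begin{equation}
\label{lower}
\Psi_{\gamma/2}(\xi)=\frac\gamma2\int_\xi^\infty\xi'\,
\Psi_{1-\gamma/2}(\xi')\,d\xi'
=\frac1{\Gamma(\gamma/2)}+\frac{\xi^2}{2\Gamma(-\gamma/2)}
-\frac{\xi^3}{6\Gamma(-\gamma)}+\dots
\end{equation}
Hence the lower envelope is {\em not Gaussian for any} $z>2$. Its tail has
the same stretching exponent as the mean. It is, however, the only one of
the three curves without a cusp at $\xi=0$, which may explain why a Gaussian
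fitted the data of Ref.~\cite{Kor05}.

To prove Eq.~(\ref{pdf}), let $q_n(m,y)$ be the density of particles that
land at $m+y$ by a jump at time $n$, with $q_0$ the initial density. Then
\begin{equation}
\label{last}
P(m+y,n)=\sum_{j=0}^n(g^j)'(y)\,q_{n-j}(m,g^jy),\qquad
\sum_{n,m}\zeta^ne^{ikm}q_n(m,\cdot)=G(\zeta,k)f_k,
\end{equation}
where $f_k=1_{y>0}+e^{ik}1_{y<0}$. Now $\omega\asymp s^\gamma$. From
Eqs.~(\ref{low})--(\ref{d}) and the bound away from $(\zeta,k)=(1,0)$ we get
$\|G\|\lesssim1/(s^\gamma+k^2)$. Moreover,
$W_j\sim\sigma^2j^{-\gamma}/[2D\Gamma(1-\gamma)]$, so the same equations
give
\begin{equation}
\label{lim}
n^{-\gamma}G(e^{-\lambda/n},k)f_k\to
\frac{2D}{\sigma^2}\,\frac h{\lambda^\gamma+D\kappa^2},\qquad
k=\kappa n^{-\gamma/2}.
\end{equation}
The convergence is in norm and locally uniform for $\mathrm{Re}\,\lambda>0$,
so it extends to the $\lambda$-derivative.

The bound on $G$ is too weak to invert this limit directly. We therefore
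invert $\partial_\zeta G=G(\partial_\zeta R)G$, for which we need
$\|\partial_\zeta R\|\lesssim s^{\gamma-1}$. On $\pm I_0$,
\begin{equation}
A^{j+1}f-A^jf=(g^j)'\left[(g'\circ g^j-1)\,f\circ g^{j+1}
+f\circ g^{j+1}-f\circ g^j\right].
\end{equation}
Its norm on these intervals is
$\lesssim j^{-2-\gamma}\|f\|+j^{-1-\gamma}\Var_{\pm(b_{j+2},b_j)}f$. Thus
the increments of the sequence $(j+1)B_kA^jf$ for $j\ge l$ have total norm
$\lesssim l^{-\gamma}\|f\|$. In
$\partial_\zeta R=\sum_j(j+1)\zeta^jB_kA^j$ we sum by parts from
$l=\lceil1/s\rceil$ onwards and use Eq.~(\ref{LY}) for $j<l$. Both parts are
$O(s^{\gamma-1})$, as required.

Fourier inversion on the circle $|\zeta|=e^{-1/n}$ now reads
\begin{equation}
n^{1-\gamma/2}q_n(m,\cdot)=-\frac1{4\pi^2}\iint
e^{\lambda-ikm}\;\partial_\lambda\!\left[n^{-\gamma}
G(e^{-\lambda/n},k)f_k\right]d\theta\,d\kappa ,
\end{equation}
with $\lambda=1+i\theta$, $|\theta|\le\pi n$ and
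$|\kappa|\le\pi n^{\gamma/2}$. The integrand is bounded by
$C|\lambda|^{\gamma-1}/(|\lambda|^\gamma+\kappa^2)^2$. The
$\kappa$-integral of this bound is $O(|\lambda|^{-1-\gamma/2})$, which is
integrable in $\theta$ for every $\gamma>0$. By dominated convergence and
Eqs.~(\ref{lim}) and (\ref{wright}),
\begin{equation}
\label{q}
\sup_m\|q_n(m,\cdot)-Q_n(m)\,h\|=o(n^{\gamma/2-1}).
\end{equation}

We insert this into Eq.~(\ref{last}) and compare with
$\Sigma=\sum_{j<n}(g^j)'(y)(n-j)^{\gamma/2-1}$. Since $(g^j)'(y)$ decreases
with $j$ and $\sum_ii^{\gamma/2-1}$ diverges, any fixed number of terms with
the largest $j$ is $o(\Sigma)$, uniformly in $y$. The total error is
therefore $o(\Sigma)$. By the same monotonicity, the terms with $j\le n/2$
carry a fixed fraction of $\Sigma$. For these terms
$Q_{n-j}(m)\gtrsim n^{\gamma/2-1}$ when $\xi$ is bounded, by
Eq.~(\ref{lower}). So the main term is $\gtrsim\Sigma$, which proves
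Eq.~(\ref{pdf}).

Equation~(\ref{env}) follows by evaluating the sum. For $|y|\ge\delta>0$,
concavity gives $A^jh(y)=O(j^{-1-\gamma})$. The terms with $j>n/2$ then add
up to $O(n^{-1-\gamma/2})$, and dominated convergence for the others gives
$P\sim\rho(y)Q_n(m)$. For $|y|<\delta$ and large $n$, the ratio $P/Q_n(m)$
exceeds any given constant if $\delta$ is small enough, because
$A^jh(0+)=h_0$ for each $j$. This yields $P_{\min}$. Next, $\int A^jh=W_j$
gives $\bar P\sim\sum_jW_jQ_{n-j}(m)$. Finally,
$A^jh\le\sup_{(0,b_j)}h\to h_0$, and the value $h_0$ is approached as
$y\to0$, so $P_{\max}\sim h_0\sum_{i\le n}Q_i(m)$. The last two expressions
are Riemann sums for convolutions, which Eq.~(\ref{wright}) evaluates.

In conclusion, we have classified the joint limits of long times and varying
parameters for the MSD of an intermittent map, everywhere inside its
diffusive region. Correlations between jumps enter only through the
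continuous factor $\sigma^2$. The limits fail to commute because a single
step of the injection density passes through the marginal fixed point. This
produces the Mittag-Leffler profile in the subdiffusive phase and a second
time scale at the transition. The fine structure of the PDF is the invariant
density modulated by the local jump rate, except near the fixed points,
where particles from all earlier times accumulate. Our results leave
$\sigma^2$ and $h_0$ in the form of Eq.~(\ref{defs}), and they do not cover
the onset of diffusion at $H=1$ or the PDF for unbounded $\xi$. It would be
interesting to extend them to these cases and to superdiffusive maps.

\end{document}
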